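\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{A short proof of quadratic mixing for\\ biased adjacent transposition chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The biased adjacent transposition chain on $S_n$ repeatedly picks two neighboring particles $i,j$ and puts $i$ first with probability $p_{i,j}$. Gheissari, Lee and Vigoda proved that if $p_{i,j}\ge(1+\eps)p_{j,i}$ for all $i<j$, then the chain mixes in $\Theta(n^2)$ steps and has pre-cutoff. We give a short, self-contained proof that needs no spatial mixing, block dynamics or restricted chains. Its core is a canonical path that inserts the particles in increasing order of label. Together with Knabe's argument for sums of projections, this path shows that the spectral gap is at least $e^{-O(1/\eps)}/n$.
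\end{abstract}

\section{Introduction}

This paper concerns a Markov chain that sorts a list by noisy comparisons of neighbors. The chain is a model for self-organizing lists, and it generalizes the asymmetric exclusion process.

Let $n\ge2$ and $[n]=\{1,\dots,n\}$. We read $\sigma\in S_n$ as a row of particles, with particle $\sigma(x)$ at position $x$. For $x\in[n-1]$, the \emph{edge} $x$ is the pair of positions $\{x,x+1\}$, and $\sigma^x$ is $\sigma$ with the two particles on this edge exchanged. Fix probabilities $\vec p=(p_{i,j})_{i\ne j}$ with $p_{i,j}+p_{j,i}=1$. One step of the chain from $\sigma$ goes as follows:
\begin{itemize}
\item pick an edge $x$ uniformly at random;
\item move to $\sigma^x$ with probability $p_{\sigma(x+1),\sigma(x)}$, and otherwise stay at $\sigma$.
\end{itemize}
The transition matrix $P$ is reversible with respect to $\mu(\sigma)\propto\prod_{x<y}p_{\sigma(x),\sigma(y)}$. Its mixing time is
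\[
\Tmix(\delta)=\min\Big\{t\ge0:\ \max_\sigma\|P^t(\sigma,\cdot)-\mu\|_{\tv}\le\delta\Big\}.
\]

The case in which $p_{i,j}=q$ for all $i<j$ is well understood. For $q=1/2$, Wilson~\cite{Wil} showed that the mixing time is $\Theta(n^3\log n)$, and Lacoin~\cite{Lac} proved cutoff. For $q>1/2$, Benjamini, Berger, Hoffman and Mossel~\cite{BBHM} showed that it is $\Theta(n^2)$, and Labb\'e and Lacoin~\cite{LL} proved cutoff. Work on general $\vec p$ has centered on two hypotheses:
\begin{enumerate}
\item \emph{$\eps$-positive bias}: $p_{i,j}\ge(1+\eps)p_{j,i}$ whenever $i<j$.
\item \emph{Monotonicity}: on the range $i<j$, $p_{i,j}$ is nonincreasing in $i$ and nondecreasing in $j$.
\end{enumerate}
Fill~\cite{Fill} conjectured that $0$-positive bias and monotonicity force rapid convergence. Bhakta, Miracle, Randall and Streib~\cite{BMRS} showed that $0$-positive bias alone does not. Polynomial bounds for various structured families of $\vec p$ were found in~\cite{BMRS,HW,MS,MSS}.

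Gheissari, Lee and Vigoda~\cite[Theorem~1.1]{GLV} then proved quadratic mixing for every $\eps$-positively biased $\vec p$, with no monotonicity. We reprove their theorem in the following form. The hypothesis weakens as $\eps$ decreases, so nothing is lost by taking $\eps\le1$.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ there is $C'(\eps)$ such that, for all $n\ge2$, all $\eps$-positively biased $\vec p$ and all $\delta\in(0,1)$,
\[
\Tmix(\delta)\le\frac8\eps\,n^2+C'(\eps)\,n(\log n)^5\log(2/\delta).
\]
For fixed $\eps$ and $\delta$, also $\Tmix(\delta)\ge(1-o(1))n^2$, uniformly in $\vec p$. Consequently, every sequence of such chains has pre-cutoff: for each $\delta\in(0,\frac12)$,
\[
\limsup_{n\to\infty}\frac{\Tmix(\delta)}{\Tmix(1-\delta)}\le\frac8\eps .
\]
\end{theorem}

Since $n(\log n)^5=o(n^2)$, the upper bound has the form $C(\eps)n^2+\widetilde O(n\log(1/\delta))$ stated in~\cite{GLV}, with $C(\eps)=O(1/\eps)$ for large $n$.

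\begin{remark}
The proof shows that the inverse spectral gap of $P$ is at most $e^{O(1/\eps)}n$ (Proposition~\ref{prop:gap}). The bounds in~\cite{GLV} are $O_\eps(n^2)$ and $e^{\widetilde O(1/\eps^2)}n^{O(1)}$. Remark~1.2 there gives a lower bound of $e^{\Omega(1/\eps)}$ and raises the question of the true dependence on $\eps$. Our bound on the inverse gap matches that lower bound.
\end{remark}

\subsection{On the relation to earlier proofs}

The proof in~\cite{GLV} is the only one we know of. It establishes spatial mixing, in total variation and in ratio form, for $\mu$ conditioned on a family of localization events. A multiscale recursion for block dynamics restricted to these events gives a polynomial bound, and a second block decomposition sharpens it. The burn-in estimates rest on mixing theorems for the exclusion process. We use none of these steps. We do keep from~\cite{GLV} the plan of first localizing the particles and then decreasing entropy, as well as the truncation of extreme $p_{i,j}$ and the argument for the lower bound.

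Greaves and Zhu~\cite{GZ} proved Fill's spectral gap conjecture (see also~\cite{JM}). They write $P$ as an average of orthogonal projections and expand its square, with the spectrum on three consecutive positions as input. Without monotonicity their bound can be vacuous. We use the same projections, and take as input a bound on long intervals. The sources of our other tools are given in the next section.

\section{Proof overview}

Throughout, $\eps\in(0,1]$ and $\vec p$ is $\eps$-positively biased. We set
\[
\lambda=\sqrt{1+\eps},\qquad \rho=1-\frac{2}{\lambda+\lambda^{-1}},\qquad K=\prod_{j\ge1}\frac1{1-\lambda^{-2j}} .
\]
Expanding the logarithms gives $\log K=\sum_{m\ge1}\frac1{m((1+\eps)^m-1)}\le\frac{\pi^2}{6\eps}$. We write $P=\frac1{n-1}\sum_xE_x$, where
\[
E_xf(\sigma)=p_{\sigma(x),\sigma(x+1)}f(\sigma)+p_{\sigma(x+1),\sigma(x)}f(\sigma^x).
\]
The proof has three stages.
\begin{enumerate}
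\item Burn-in: an explicit potential $\Phi$ drops to $O(1)$ within $O(n^2/\eps)$ steps.
\item Spectral gap: the gap is $\Omega_\eps(1/n)$.
\item Boosting: two copies of the chain with $\Phi=O(1)$ can be coupled in $O_\eps(n(\log n)^5)$ steps.
\end{enumerate}

\subsection{Burn-in}

As in~\cite{GLV}, call $\sigma$ \emph{$\ell$-localized} if $|\sigma(x)-x|\le\ell$ for every $x$. Let $\sigma([x])$ be the set of particles in the first $x$ positions, and define
\[
\Phi(\sigma)=\frac1{n^2}\sum_{k,x=1}^{n-1}\Big(\lambda^{|\sigma([x])\,\triangle\,[k]|}-\lambda^{|x-k|}\Big).
\]
Each term lies in $[0,\lambda^n]$, so $0\le\Phi\le\lambda^n$.

\begin{lemma}\label{lem:burn}
\textup{(a)} If $\sigma$ is not $\ell$-localized, for an integer $\ell\ge0$, then $\Phi(\sigma)\ge\eps\lambda^\ell/n^2$.

\textup{(b)} For all $t\ge0$, $P^t\Phi\le e^{-\rho t/n}\,\Phi+1/(\rho n)$. In particular $\mu[\Phi]\le1/(\rho n)$.
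\end{lemma}

This is proved in Section~\ref{sec:burn}. Exponentiating a height function is a standard device when the bias is constant~\cite{GRS,LP,LL}. The identity used in that setting survives here as an inequality.

\subsection{The spectral gap}

Suppose that $p_{i,j}<1$ for all $i<j$, so that $\mu$ has full support. Norms and inner products are those of $L^2(\mu)$. For an interval $I$ of positions, let $E_I$ be conditional expectation given $(\sigma(y))_{y\notin I}$. Then $E_x=E_{\{x,x+1\}}$, so $h_x=1-E_x$ is an orthogonal projection. Put
\[
\cE_I(f)=\sum_{x:\ \{x,x+1\}\subseteq I}\|h_xf\|^2,\qquad \cE(f)=\cE_{[n]}(f)=(n-1)\langle f,(1-P)f\rangle .
\]

\begin{proposition}\label{prop:gap}
There is $\gamma=\gamma(\eps)\ge e^{-O(1/\eps)}$ such that $\gamma\Var_\mu(f)\le\cE(f)$ for all $f$. That is, the spectral gap of $P$ is at least $\gamma/(n-1)$.
\end{proposition}

By continuity of eigenvalues, the bound on the gap persists when some $p_{i,j}$ equal $1$.

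Section~\ref{sec:gap} first proves the inequality with a loss of a factor $n$. This uses canonical paths~\cite{JS} that sweep from left to right, in the spirit of the cutwidth bound for spin systems~\cite{BKMP}. They are made of swaps that remove inversions, as are the comparison paths in~\cite{Miz}. The factor $n$ is then removed by Knabe's finite-size argument~\cite{Kna}, in the weighted form of Gosset and Mozgunov~\cite{GM} and Lemm and Mozgunov~\cite{LM}. We prove the version that we need.

\subsection{Boosting}

\begin{proposition}\label{prop:local}
There are $C_1(\eps)>0$ and $n_0(\eps)$ such that, for $n\ge n_0$ and $T=\lceil C_1n(\log n)^5\rceil$,
\[
\|P^T(\sigma,\cdot)-P^T(\tau,\cdot)\|_{\tv}\le\tfrac14\qquad\text{whenever }\Phi(\sigma),\Phi(\tau)\le3 .
\]
Here the values $p_{i,j}=1$ are allowed.
\end{proposition}

This is proved in Section~\ref{sec:boost}. We decompose entropy along a repeated bisection of $[n]$ and bound each increment by the spectral gap. This is a martingale decomposition as in Lu and Yau~\cite{LY}, and it is close to the passage from the gap to the log-Sobolev constant on trees in~\cite[Theorem~5.7]{MSW}. Theorem~\ref{thm:main} then follows from Lemma~\ref{lem:burn} and Proposition~\ref{prop:local} by the argument that Hairer and Mattingly~\cite{HM} gave for Harris's theorem.

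\section{Factorization of the stationary distribution}\label{sec:stat}

Assume in this section that $p_{i,j}<1$ for $i<j$, and let $r_{i,j}=p_{j,i}/p_{i,j}\in(0,\lambda^{-2}]$. An \emph{inversion} of an ordering $\alpha$ of a set $A\subseteq[n]$ is a pair $i<j$ with $j$ placed before $i$. Let $w(\alpha)$ be the product of $r_{i,j}$ over the inversions of $\alpha$. Let $Z(A)\ge1$ be the sum of $w$ over all orderings of $A$, and let $\mu_A=w/Z(A)$. Then $\mu=\mu_{[n]}$.

We use self-reducibility, as in~\cite{GLV}, in the following form.

\begin{observation}\label{obs:product}
\textup{(a)} Partition the positions into intervals, and condition $\mu$ on the set of particles in each. Then the orderings within the intervals are independent, and an interval holding the set $A$ has law $\mu_A$.

\textup{(b)} If $\Var(f)\le C\,\cE(f)$ holds for all $f$ and all such chains on $|I|$ particles, then $\|f-E_If\|^2\le C\,\cE_I(f)$ for all $f$ on $S_n$.
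\end{observation}

\begin{proof}
The sets determine all inversions between different intervals, which gives (a). So, given the configuration outside $I$, the law inside is some $\mu_A$. After an increasing relabeling of $A$, this law and the updates inside $I$ are those of an $\eps$-positively biased chain on $|I|$ particles. Apply the hypothesis to that chain and average to get (b).
\end{proof}

\begin{lemma}\label{lem:cut}
\textup{(a)} Suppose that every element of $A$ is smaller than every element of $B$. For orderings $\alpha$ of $A$ and $\beta$ of $B$, the interleavings of $\alpha$ and $\beta$ have total weight between $w(\alpha)w(\beta)$ and $Kw(\alpha)w(\beta)$. Hence
\[
Z(A)Z(B)\le Z(A\cup B)\le K\,Z(A)Z(B).
\]

\textup{(b)} For every $A\subseteq[n]$ and $j\in A$, $Z(A)\le n\,Z(A\setminus\{j\})$.
\end{lemma}

\begin{proof}
(a) The concatenation $\alpha\beta$ has weight $w(\alpha)w(\beta)$. A general interleaving is determined by the numbers $m_1\le m_2\le\cdots$, where $m_i$ counts the letters of $\beta$ placed before the $i$th letter of $\alpha$. Its weight is at most $\lambda^{-2\sum m_i}w(\alpha)w(\beta)$. The sum of $\lambda^{-2\sum m_i}$ over all integer partitions is Euler's product $K$.

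(b) There are at most $n$ places to insert $j$ into an ordering, and none increases its weight.
\end{proof}

\section{Burn-in via an exponential potential}\label{sec:burn}

\begin{proof}[Proof of Lemma~\ref{lem:burn}]
(a) Let $\sigma(y)=j$ with $|j-y|>\ell$. If $j>y$, take $(x,k)=(y,j-1)$. If $j<y$, take $(x,k)=(y-1,j)$. In both cases $|x-k|\ge\ell$, and neither of $\sigma([x])$ and $[k]$ contains the other. So $|\sigma([x])\triangle[k]|\ge|x-k|+2$, and this term of the sum is at least $\lambda^\ell(\lambda^2-1)=\eps\lambda^\ell$.

(b) Fix $k$, and for $0\le x\le n$ let $u_x(\sigma)=\lambda^{|\sigma([x])\triangle[k]|}$. The ratio $u_x/u_{x-1}$ equals $\lambda^{-1}$ if $\sigma(x)\le k$, and $\lambda$ otherwise. We claim that for $x\in[n-1]$,
\begin{equation}\label{eq:drift}
E_xu_x\le\frac{u_{x-1}+u_{x+1}}{\lambda+\lambda^{-1}} .
\end{equation}
If both or neither of $\sigma(x),\sigma(x+1)$ lie in $[k]$, the update leaves $u_x$ unchanged and equality holds. Otherwise $u_{x-1}=u_{x+1}$. The update puts the smaller particle first with probability at least $\lambda^2/(1+\lambda^2)$, so
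\[
E_xu_x\le\frac{\lambda^2\cdot\lambda^{-1}+\lambda}{1+\lambda^2}\,u_{x-1}=\frac{2u_{x-1}}{\lambda+\lambda^{-1}} .
\]
This proves~\eqref{eq:drift}.

For the sequence $\lambda^{|x-k|}$ in place of $u_x$, the right side of~\eqref{eq:drift} equals $\lambda^{|x-k|}$ when $x\ne k$, and is at most $2$ when $x=k$. Hence $v_x=u_x-\lambda^{|x-k|}\ge0$ satisfies
\[
E_xv_x\le\tfrac{1-\rho}2\,(v_{x-1}+v_{x+1})+\mathbf 1\{x=k\},\qquad v_0=v_n=0 .
\]
Only an update of edge $x$ can change $v_x$, so $Pv_x=v_x+(E_xv_x-v_x)/(n-1)$. Summing over $x$ and $k$ gives $P\Phi\le(1-\rho/n)\Phi+n^{-2}$, and iterating gives the bound on $P^t\Phi$. Finally, integrate that bound against $\mu$ and let $t\to\infty$.
\end{proof}

\section{A uniform spectral gap}\label{sec:gap}

Again assume that $p_{i,j}<1$ for $i<j$.

\subsection{Canonical paths}

\begin{lemma}\label{lem:paths}
With $M=4K^2(1-\lambda^{-1})^{-2}$, every $f$ satisfies $\Var_\mu(f)\le Mn\,\cE(f)$.
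\end{lemma}

\begin{proof}
Let $\sigma,\tau$ be independent samples from $\mu$. For $0\le k\le n$, let $\pi_k$ list the particles $1,\dots,k$ in the order they have in $\tau$, followed by $k+1,\dots,n$ in the order they have in $\sigma$. Thus $\pi_0=\sigma$ and $\pi_n=\tau$. For orderings $\alpha$ of $A=[k]$ and $\beta$ of $B=[n]\setminus[k]$, Lemma~\ref{lem:cut}(a) gives
\begin{equation}\label{eq:hybrid}
\mathbb P(\pi_k=\alpha\beta)\le\frac{Kw(\alpha)Z(B)}{Z([n])}\cdot\frac{Kw(\beta)Z(A)}{Z([n])}\le K^2\mu(\alpha\beta).
\end{equation}

Starting from $\pi_{k-1}$, slide particle $k$ leftward to position $k$. It passes only larger particles. Starting from $\pi_k$, slide particle $k$ rightward to position $k$. It passes only smaller particles. These two slides end at the same permutation, so the $2n$ slides together form a path from $\sigma$ to $\tau$.

Every step of a slide removes an inversion, and so multiplies $\mu$ by at least $\lambda^2$. Fix one of the $2n$ slides. If it is at $\eta$ after $s$ steps, then its starting point is determined by $\eta$ and $s$, and has measure at most $\lambda^{-2s}\mu(\eta)$. By~\eqref{eq:hybrid},
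\begin{equation}\label{eq:slide}
\mathbb P(\text{the slide has at least $s$ steps and is at $\eta$ after $s$ of them})\le K^2\lambda^{-2s}\mu(\eta).
\end{equation}

Let $g_k^-(\eta)$ be the absolute change in $f$ when particle $k$ is exchanged with its left neighbor in $\eta$, provided that the two form an inversion, and let it be $0$ otherwise. Define $g_k^+$ in the same way with the right neighbor. By~\eqref{eq:slide}, the change in $f$ during step $s+1$ of a slide (zero if there is no such step) has $L^2(\mathbb P)$ norm at most $K\lambda^{-s}\|g_k^\pm\|$. The triangle inequality and Cauchy--Schwarz now give
\[
2\Var_\mu(f)=\mathbb E\big[(f(\sigma)-f(\tau))^2\big]
\le\Big(\frac K{1-\lambda^{-1}}\sum_{k,\pm}\|g_k^\pm\|\Big)^2
\le\frac{Mn}2\sum_{k,\pm}\|g_k^\pm\|^2 .
\]
On the other hand,
\[
\cE(f)=\sum_\eta\mu(\eta)\sum_{x:\ \eta(x)>\eta(x+1)}p_{\eta(x+1),\eta(x)}\,\big(f(\eta)-f(\eta^x)\big)^2 .
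\]
Each $p$ here is at least $\frac12$, and each inverted adjacent pair is counted by exactly two of the $g_k^\pm$. Thus $\sum_{k,\pm}\|g_k^\pm\|^2\le4\cE(f)$, which completes the proof.
\end{proof}

\subsection{Removing the factor $n$}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Set $h_x=0$ for integers $x\notin[n-1]$, and let $H=\sum_xh_x$, so that $\cE(f)=\langle f,Hf\rangle$. Operators are compared as quadratic forms. Let $b=\lceil10M\rceil$, and for $j,s\in\mathbb Z$ define
\[
c_j=(b+b^2-|j|)\,\mathbf 1\{|j|\le b^2\},\qquad W_s=\sum_xc_{x-s}h_x .
\]
We bound $\sum_sW_s^2$ from both sides.

\emph{Lower bound.} If $W_s\neq0$, the edges occurring in it are those of an interval $I$ with $|I|\le2b^2+2$, and each has coefficient at least $b$. So $W_sE_I=0$, while Lemma~\ref{lem:paths} and Observation~\ref{obs:product}(b) give $W_s\succeq\kappa(1-E_I)$ with $\kappa=b/(M(2b^2+2))$. Hence all nonzero eigenvalues of $W_s$ are at least $\kappa$, that is, $W_s^2\succeq\kappa W_s$. Since $\sum_jc_j\ge b^2(b^2+1)$,
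\[
\sum_sW_s^2\succeq\kappa\Big(\sum_jc_j\Big)H\succeq\frac{b^3}{2M}H\succeq5b^2H .
\]

\emph{Upper bound.} Let $a_d=\sum_jc_jc_{j+d}$. Then $a_0-a_d=\frac12\sum_j(c_j-c_{j+d})^2\ge0$, and in particular $a_0-a_{\pm1}=2b^2$. If $|x-y|\ge2$, the projections $h_x,h_y$ act on disjoint pairs of positions and commute, so $h_xh_y\succeq0$. For neighboring edges, $(h_x+h_{x+1})^2\succeq0$ gives $h_xh_{x+1}+h_{x+1}h_x\succeq-h_x-h_{x+1}$. Therefore
\[
a_0H^2-\sum_sW_s^2=\sum_{x,y}(a_0-a_{x-y})h_xh_y\succeq-2b^2\sum_x(h_x+h_{x+1})=-4b^2H .
\]

Adding the two bounds gives $a_0H^2\succeq b^2H$. As $a_0\le(2b^2+1)(b+b^2)^2\le12b^6$, every nonzero eigenvalue of $H$ is at least $\gamma=1/(12b^4)$. The kernel of $H$ consists of the constants, by Lemma~\ref{lem:paths}. Finally, $M=e^{O(1/\eps)}$, so $\gamma\ge e^{-O(1/\eps)}$.
\end{proof}

\section{From the spectral gap to the mixing time}\label{sec:boost}

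\subsection{Entropy by bisection}

For a probability density $f$ with respect to $\mu$, let $\Ent(f)=\mu[f\log f]$. Let $\psi(y,z)=y\log(y/z)-y+z$, with $\psi(0,z)=z$. If $\bar f$ is any conditional expectation of $f$, then
\begin{equation}\label{eq:chain}
\Ent(f)-\Ent(\bar f)=\mu[\psi(f,\bar f)].
\end{equation}
We also have, for $\Lambda\ge0$,
\begin{equation}\label{eq:psi}
(\sqrt y-\sqrt z)^2\le\psi(y,z)\le(2+\Lambda)(\sqrt y-\sqrt z)^2\qquad\text{if }0\le y\le e^\Lambda z .
\end{equation}
To check this, take $z=1$ and $y=u^2$ by homogeneity. The left inequality becomes $2u(u\log u-u+1)\ge0$. For the right one, $u\mapsto\psi(u^2,1)$ and its derivative vanish at $u=1$, and its second derivative $4+4\log u$ is at most $4+2\Lambda$ on $(0,e^{\Lambda/2}]$.

\begin{lemma}\label{lem:entropy}
Suppose that $n\ge K$ and that $r_{i,j}\ge n^{-2}$ for all $i<j$. Put $\Lambda_\ell=5\ell^2\log n$. Then $\min\mu\ge e^{-n\Lambda_n}$, and for every integer $\ell\ge1$ and every probability measure $\nu=f\mu$,
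\[
\Ent(f)\le\frac{2(2+\Lambda_\ell)\lceil\log_2n\rceil}{\gamma}\,\cE(\sqrt f)+n\Lambda_n\,\nu(\sigma\text{ is not $\ell$-localized}).
\]
\end{lemma}

\begin{proof}
Split the positions into two intervals whose lengths differ by at most one. Keep splitting in this way, one interval at a time, until only singletons remain. Let $I_i$ be the interval split at step $i\in[n-1]$. Each edge lies in at most $\lceil\log_2n\rceil$ of the $I_i$.

Let $\mathcal F_i$ record the set of particles in each interval present after step $i$, and let $f_i=\mu[f\mid\mathcal F_i]$. Then $f_0=1$ and $f_{n-1}=f$, so by~\eqref{eq:chain},
\begin{equation}\label{eq:sum}
\Ent(f)=\sum_{i=1}^{n-1}\mu[\psi(f_i,f_{i-1})].
\end{equation}
Let $m_i(\sigma)$ be the $\mu$-probability of the $\mathcal F_i$-atom of $\sigma$ given its $\mathcal F_{i-1}$-atom. Then $f_i\le f_{i-1}/m_i$ and $\prod_im_i(\sigma)=\mu(\sigma)$.

\emph{Step 1: if $\sigma$ is $\ell$-localized, then $m_i(\sigma)\ge e^{-\Lambda_\ell}$.} Say that $I_i$ is split at edge $x$, and let $L,R$ be the sets of particles that $\sigma$ places in its left and right parts. By Observation~\ref{obs:product}(a),
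\[
m_i(\sigma)=\frac{Z(L)Z(R)}{Z(L\cup R)}\prod_{j\in L,\ k\in R,\ k<j}r_{k,j}.
\]
Let $J=\{x-\ell+1,\dots,x+\ell\}$. By localization, $L\setminus J$ lies below $J$ and $R\setminus J$ lies above $J$. So the product involves only pairs inside $J$. It has at most $\ell^2$ factors and is at least $n^{-2\ell^2}$. By Lemma~\ref{lem:cut},
\[
Z(L\cup R)\le n^{2\ell}K\,Z(L\setminus J)\,Z(R\setminus J)\le n^{2\ell}K\,Z(L)Z(R),
\]
where the last step uses $Z(L)\ge Z(L\setminus J)Z(L\cap J)\ge Z(L\setminus J)$, and likewise for $R$. Thus $m_i(\sigma)\ge n^{-2\ell^2-2\ell-1}\ge e^{-\Lambda_\ell}$.

Every permutation is $n$-localized, so $m_i\ge e^{-\Lambda_n}$ everywhere. This gives the bound on $\min\mu$.

\emph{Step 2: from entropy to squares.} The event $B_i=\{f_i>e^{\Lambda_\ell}f_{i-1}\}$ belongs to $\mathcal F_i$, and by Step~1 it contains no $\ell$-localized permutation. On $B_i$ we have $\psi(f_i,f_{i-1})\le\Lambda_nf_i$, and $\mu[f_i\mathbf 1_{B_i}]=\nu(B_i)$. Off $B_i$ we use~\eqref{eq:psi}. Hence
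\[
\mu[\psi(f_i,f_{i-1})]\le(2+\Lambda_\ell)\big\|\sqrt{f_i}-\sqrt{f_{i-1}}\big\|^2+\Lambda_n\,\nu(\sigma\text{ is not $\ell$-localized}).
\]

\emph{Step 3: using the gap.} Write $I=I_i$. The configuration outside $I$ determines $\mathcal F_{i-1}$, and given $\mathcal F_{i-1}$ it is independent of the ordering inside $I$. So $\mu[E_If\mid\mathcal F_i]=\mu[E_If\mid\mathcal F_{i-1}]=f_{i-1}$. Apply Jensen's inequality to the convex function $(y,z)\mapsto(\sqrt y-\sqrt z)^2$, and then use $\sqrt{E_If}\ge E_I\sqrt f$:
\[
\big\|\sqrt{f_i}-\sqrt{f_{i-1}}\big\|^2\le\big\|\sqrt f-\sqrt{E_If}\big\|^2\le2-2\big\langle\sqrt f,E_I\sqrt f\big\rangle=2\big\|\sqrt f-E_I\sqrt f\big\|^2 .
\]
By Proposition~\ref{prop:gap} and Observation~\ref{obs:product}(b), this is at most $(2/\gamma)\,\cE_I(\sqrt f)$. Substitute Steps~2 and~3 into~\eqref{eq:sum}, and use $\sum_i\cE_{I_i}\le\lceil\log_2n\rceil\,\cE$.
\end{proof}

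\subsection{Fast coupling after burn-in}

From now on, fix $\ell=\lceil\log_\lambda(n^6/\eps)\rceil=O_\eps(\log n)$. By Lemma~\ref{lem:burn}(a) and Markov's inequality, every probability measure $\nu$ satisfies
\begin{equation}\label{eq:markov}
\nu(\sigma\text{ is not $\ell$-localized})\le n^{-4}\,\nu[\Phi].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Take $n$ large in terms of $\eps$, and suppose first that all $r_{i,j}\ge n^{-2}$. For any density $f$, \eqref{eq:chain} and~\eqref{eq:psi} give
\[
\Ent(f)-\Ent(E_xf)\ge\big\|\sqrt f-\sqrt{E_xf}\big\|^2\ge\big\|h_x\sqrt f\big\|^2 .
\]
The second inequality holds because $\sqrt{E_xf}$ lies in the range of the projection $E_x$. By convexity of entropy, it follows that
\begin{equation}\label{eq:decay}
\Ent(Pf)\le\Ent(f)-\cE(\sqrt f)/n .
\end{equation}

Let $\Phi(\sigma)\le3$, and let $g_t$ be the density of $P^t(\sigma,\cdot)$. By reversibility, $g_{t+1}=Pg_t$. Lemma~\ref{lem:burn}(b) gives $P^t\Phi(\sigma)\le4$ for all $t$. So Lemma~\ref{lem:entropy} and~\eqref{eq:markov} yield, for some $C_2=C_2(\eps)\ge1$,
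\[
\Ent(g_t)\le\Gamma\,\cE(\sqrt{g_t})+\zeta,\qquad\text{where }\Gamma=C_2(\log n)^4,\quad\zeta=\frac{20\log n}n .
\]
Together with~\eqref{eq:decay}, this gives
\[
\Ent(g_{t+1})-\zeta\le\Big(1-\frac1{n\Gamma}\Big)\big(\Ent(g_t)-\zeta\big).
\]
Also $\Ent(g_0)=\log(1/\mu(\sigma))\le5n^3\log n$. At time $T=\lceil4n\Gamma\log n\rceil$ we therefore have $\Ent(g_T)\le25(\log n)/n$. Pinsker's inequality, $\|f\mu-\mu\|_{\tv}^2\le\frac12\Ent(f)$, shows that $P^T(\sigma,\cdot)$ is within $\frac1{16}$ of $\mu$.

For general $\vec p$, let $p'_{i,j}=\min\{p_{i,j},1-n^{-2}\}$ for $i<j$. These probabilities are $\eps$-positively biased, and the case just treated applies to them. Let $\mu'$ be their stationary distribution. From a common start, the two chains can be coupled to agree for $T$ steps except with probability $Tn^{-2}\le\frac1{16}$. So $P^T(\sigma,\cdot)$ is within $\frac18$ of $\mu'$ whenever $\Phi(\sigma)\le3$, and the triangle inequality finishes the proof.
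\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} Take $T$ and $n_0$ from Proposition~\ref{prop:local}. Enlarge $n_0(\eps)$ so that $1/(\rho n)\le\frac18$ and $e^{-\rho T/n}\le\frac14$ for $n\ge n_0$, and consider such $n$. Define
\[
D(\sigma,\tau)=\mathbf 1\{\sigma\ne\tau\}\,\big(1+\Phi(\sigma)+\Phi(\tau)\big).
\]
Let $(\sigma',\tau')$ be an optimal coupling of $P^T(\sigma,\cdot)$ and $P^T(\tau,\cdot)$. If $\sigma=\tau$, then $\sigma'=\tau'$. Otherwise, with $s=\Phi(\sigma)+\Phi(\tau)$, Lemma~\ref{lem:burn}(b) gives
\[
\mathbb E\,D(\sigma',\tau')\le\mathbb P(\sigma'\ne\tau')+\frac{1+s}4\le\frac{1+s}2=\frac12D(\sigma,\tau).
\]
Here we used $\mathbb P(\sigma'\ne\tau')\le(1+s)/4$. This is trivial for $s\ge3$, and follows from Proposition~\ref{prop:local} for $s\le3$.

Run one copy of the chain from an arbitrary state and an independent copy from $\mu$, for $t_0=\lceil n^2(\log\lambda)/\rho\rceil$ steps. Since $\Phi\le\lambda^n$, Lemma~\ref{lem:burn}(b) shows that each copy then has $\mathbb E\,\Phi\le\frac98$, so $\mathbb E\,D\le4$. After $j$ rounds of the coupling above, the copies differ with probability at most $4\cdot2^{-j}$. Hence
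\[
\Tmix(\delta)\le t_0+T\lceil\log_2(4/\delta)\rceil .
\]
This is the stated bound, because
\[
\frac{\log\lambda}\rho=\frac{(\lambda^2+1)\log\lambda}{(\lambda-1)^2}\le\frac{\lambda^2+1}{\lambda-1}=\frac{(2+\eps)(\lambda+1)}\eps<\frac8\eps .
\]

Now let $n<n_0$. With probability at least $1/(2n)$, a step removes an inversion or, if there is none, stays at the identity. So from any state the chain is at the identity after $n^2$ steps with probability at least $(2n)^{-n^2}$. Two copies can thus be coupled with that probability in every block of $n^2$ steps. This gives $\Tmix(\delta)=O_\eps(\log(2/\delta))$, which is covered by enlarging $C'(\eps)$.

\medskip\noindent
\emph{Lower bound.} Start with particle $1$ at position $n$, and let $t=\lfloor n^2-n^{7/4}\rfloor$. The number of leftward moves of this particle in $t$ steps is stochastically at most $\mathrm{Bin}(t,\frac1{n-1})$, whose mean and variance are at most $n-n^{3/4}+2$. To become $\ell$-localized, the chain needs at least $n-1-\ell$ such moves. By Chebyshev's inequality this has probability $O_\eps(n^{-1/2})$. On the other hand, \eqref{eq:markov} and Lemma~\ref{lem:burn}(b) show that a sample from $\mu$ is $\ell$-localized with probability $1-O_\eps(n^{-5})$. The distance to stationarity is nonincreasing in time, so $\Tmix(\delta)>t$ for every fixed $\delta\in(0,1)$ and all large $n$.

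Dividing the upper bound by the lower bound gives pre-cutoff.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BBHM} I.~Benjamini, N.~Berger, C.~Hoffman and E.~Mossel. Mixing times of the biased card shuffling and the asymmetric exclusion process. \emph{Trans. Amer. Math. Soc.} 357 (2005).

\bibitem{BKMP} N.~Berger, C.~Kenyon, E.~Mossel and Y.~Peres. Glauber dynamics on trees and hyperbolic graphs. \emph{Probab. Theory Related Fields} 131 (2005).

\bibitem{BMRS} P.~Bhakta, S.~Miracle, D.~Randall and A.~P.~Streib. Mixing times of Markov chains for self-organizing lists and biased permutations. \emph{Random Structures Algorithms} 61 (2022).

\bibitem{Fill} J.~A.~Fill. An interesting spectral gap problem. Manuscript, 2003.

\bibitem{GLV} R.~Gheissari, H.~Lee and E.~Vigoda. Mixing of general biased adjacent transposition chains. arXiv:2511.02725.

\bibitem{GM} D.~Gosset and E.~Mozgunov. Local gap threshold for frustration-free spin systems. \emph{J. Math. Phys.} 57 (2016). arXiv:1512.00088.

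\bibitem{GZ} G.~Greaves and H.~Zhu. Spectral gap of biased adjacent-transposition chains. arXiv:2603.26303.

\bibitem{GRS} S.~Greenberg, D.~Randall and A.~P.~Streib. Sampling biased monotonic surfaces using exponential metrics. arXiv:1704.07322.

\bibitem{HW} S.~Haddadan and P.~Winkler. Mixing of permutations by biased transposition. \emph{Proc. STACS}, 2017.

\bibitem{HM} M.~Hairer and J.~C.~Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011.

\bibitem{JM} V.~Jain and C.~Mizgerd. Equality in Fill's spectral gap problem. arXiv:2604.03937.

\bibitem{JS} M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM J. Comput.} 18 (1989).

\bibitem{Kna} S.~Knabe. Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets. \emph{J. Stat. Phys.} 52 (1988).

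\bibitem{LL} C.~Labb\'e and H.~Lacoin. Cutoff phenomenon for the asymmetric simple exclusion process and the biased card shuffling. \emph{Ann. Probab.} 47 (2019).

\bibitem{Lac} H.~Lacoin. Mixing time and cutoff for the adjacent transposition shuffle and the simple exclusion. \emph{Ann. Probab.} 44 (2016).

\bibitem{LM} M.~Lemm and E.~Mozgunov. Spectral gaps of frustration-free spin systems with boundary. \emph{J. Math. Phys.} 60 (2019). arXiv:1801.08915.

\bibitem{LP} D.~A.~Levin and Y.~Peres. Mixing of the exclusion process with small bias. \emph{J. Stat. Phys.} 165 (2016).

\bibitem{LY} S.~L.~Lu and H.-T.~Yau. Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics. \emph{Comm. Math. Phys.} 156 (1993).

\bibitem{MSW} F.~Martinelli, A.~Sinclair and D.~Weitz. Glauber dynamics on trees: boundary conditions and mixing time. \emph{Comm. Math. Phys.} 250 (2004). arXiv:math/0307336.

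\bibitem{MS} S.~Miracle and A.~P.~Streib. Rapid mixing of $k$-class biased permutations. arXiv:1708.05078.

\bibitem{MSS} S.~Miracle, A.~P.~Streib and N.~Streib. Iterated decomposition of biased permutations via new bounds on the spectral gap of Markov chains. \emph{Theory Comput.} 21 (2025).

\bibitem{Miz} C.~Mizgerd. Transposition achieves OPT$+O(1)$ in polynomial time for IID list update. arXiv:2609.28397.

\bibitem{Wil} D.~B.~Wilson. Mixing times of lozenge tiling and card shuffling Markov chains. \emph{Ann. Appl. Probab.} 14 (2004).

\end{thebibliography}

\end{document}
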